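# Symmetry algebras of spacetimes with an axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnes showed that a subgroup with circular orbits restricts the Bianchi type of a three-dimensional transformation group, and suggested that the existence of an axis might give stronger restrictions. These restrictions are determined here for groups and spacetimes of every dimension. In any Lie algebra of conformal Killing vectors, for a metric of any signature, the ideal generated by an axial Killing vector is shown to be a possibly degenerate orthogonal algebra or a central quotient of a possibly degenerate unitary algebra. In Lorentzian signature, unless the axial vector is central, the ideal belongs to one of thirteen families, and the least spacetime dimension of each member is found. Together with one cubic identity, membership of this list is also sufficient for a Lie algebra to act by isometries of a spacetime with a prescribed element as an axial rotation.

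## 1. Introduction

We first fix the terminology. Manifolds carrying a metric are smooth, connected and of dimension $n\ge3$, and a spacetime is one whose metric is Lorentzian. A Killing vector $\xi$ is *cyclic* if it generates an effective action of $SO(2)$ with period $2\pi$ (Carter 1970). We call it *axial* if it vanishes at a point where $\nabla\xi$ is a rotation through a right angle on a positive definite two-plane and is zero on the orthogonal complement. In a spacetime, a cyclic vector is axial exactly when its fixed set has a component of codimension two. For $n=4$ this is the usual notion (Mars and Senovilla 1993). The definition of an axial vector is local and does not require completeness.

Carter (1970), Mars and Senovilla (1993) and Carot, Senovilla and Vera (1999) used the axis to prove that $\xi$ commutes with the other generators of various small isometry and conformal groups. For two-dimensional groups cyclic symmetry is enough (Bičák and Schmidt 1984). Barnes (2000a) proved that a three-dimensional group containing a cyclic vector has Bianchi type I, II, III, VII$_0$, VIII or IX. He later showed that in a group of any dimension $\operatorname{ad}\xi$ is diagonalisable with eigenvalues in $i\mathbb Z$, and analysed the four-dimensional groups (Barnes 2000b, 2001). His method makes no use of an axis. The first of these papers ends by raising the question of what more can be said when there is one.

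We answer this question for Killing and conformal Killing vectors, with no bound on the dimension of the group and no field equations. Let $\mathfrak g$ be a Lie algebra of conformal Killing vectors containing an axial vector $\xi$, and let $\mathfrak j$ be the ideal generated by $\xi$. Theorem 1 gives the structure of $\mathfrak j$ in any signature. Theorem 2 lists exactly which ideals occur in a spacetime of each dimension. Theorem 3 gives necessary and sufficient conditions on the whole pair $(\mathfrak g,\xi)$.

Some ingredients are borrowed. The cubic identity (3) is elementary, and a pointwise version is in Mars and Senovilla (1993). The passage from a three-graded Lie algebra to a triple product is the Tits–Kantor–Koecher construction, and the two products that appear are the familiar spin and rank-one Jordan triples (see Loos 1975). He, Petersen and Wylie (2011) obtain Killing vectors from the exterior square of a space of functions satisfying a Hessian equation, which is a close analogue of our orthogonal case. Four-dimensional spacetimes with isotropy have been catalogued extensively (Stephani et al. 2003). As far as I know, the three theorems are new in general dimension.

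## 2. Axially symmetric manifolds admitting a $G_r$

Suppose that $\mathcal M$ has a metric $\langle\,,\rangle$ of any signature, and that $\mathfrak g$, $\xi$ and $\mathfrak j$ are as above. The metric is extended complex bilinearly. We write $(s\wedge s')t=\langle s',t\rangle s-\langle s,t\rangle s'$, regard $\nabla Y$ as the endomorphism $t\mapsto\nabla_tY$, and put $\gamma_Y=\frac1n\operatorname{grad}\operatorname{div}Y$.

We use two standard facts about a conformal Killing vector $Y$ (Geroch 1969). It is determined by the values of $Y$, $\nabla Y$ and $\gamma_Y$ at one point, and at a zero of $Y$

$$\nabla^2_{t,t'}Y=\langle\gamma_Y,t\rangle t'+\langle\gamma_Y,t'\rangle t-\langle t,t'\rangle\gamma_Y. \tag{1}$$

Hence, at a point where $Z$ and $\nabla Z$ both vanish,

$$[Y,Z]=0,\qquad \nabla[Y,Z]=\langle\gamma_Z,Y\rangle\,1+Y\wedge\gamma_Z. \tag{2}$$

In normal coordinates about the given zero, $\xi$ is linear. Near that point its zeros therefore form a totally geodesic submanifold $A$ of codimension two. At each $q\in A$ the tangent space is $T\oplus N$, where $T$ is tangent to $A$ and $J=\nabla\xi$ rotates the normal plane $N$. Choose $e\in N_{\mathbb C}$, smoothly along $A$, with $Je=ie$ and $\langle e,\bar e\rangle=1$. Then $\langle e,e\rangle=0$ and $J=i\,e\wedge\bar e$.

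The data of $[\xi,Y]$ at $q$ are $(-JY,\,-[J,\nabla Y],\,-J\gamma_Y)$. On vectors and on bivectors $J$ is diagonalisable with eigenvalues $0,\pm i$. Thus

$$(\operatorname{ad}\xi)^3=-\operatorname{ad}\xi. \tag{3}$$

Let $V=\{x\in\mathfrak g_{\mathbb C}:[\xi,x]=-ix\}$ and $d=\dim V$. By (3), $[V,V]=0$, and $\mathfrak j_{\mathbb C}$ is spanned by $\xi$, $V$, $\bar V$ and $[\bar V,V]$. At $q\in A$ a field $x\in V$ satisfies

$$x=\varphi_q(x)\,e,\qquad \nabla x=e\wedge\mu_q(x),\qquad \gamma_x\in\mathbb Ce, \tag{4}$$

where $\varphi_q\in V^*$ and $\mu_q:V\to T_{\mathbb C}$ is linear. We put $V_q=\ker\varphi_q$ and $A'=\{q\in A:\varphi_q\ne0\}$.

If $V\neq0$, the open set $A'$ is not empty. Indeed, if $x$ vanishes on $A$, then so does $\mu(x)$, and hence $\nabla x$. Equation (1), with $t=t'\in T$ non-null, then gives $\gamma_x=0$, so $x=0$.

**Lemma 1.** *Let $q\in A'$. If $Z\in\mathfrak g_{\mathbb C}$ commutes with $\xi$ and $V$, and $Z$ and $\nabla Z$ vanish at $q$, then $Z=0$.*

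*Proof.* Since $Z$ commutes with $\xi$, $\gamma_Z\in T_{\mathbb C}$ at $q$. Taking $Y\in V$ with value $e$ in (2) gives $e\wedge\gamma_Z=0$. Hence $\gamma_Z=0$. ∎

For $x,y,z\in V$ define

$$D(x,y)=[\bar y,x],\qquad \{x,y,z\}=[D(x,y),z]\in V.$$

The triple product is antilinear in $y$. It is symmetric in $x$ and $z$ because $[V,V]=0$. The Jacobi identity gives

$$[D(x',y'),D(x,y)]=D(\{x',y',x\},y)-D(x,\{y',x',y\}). \tag{5}$$

Taking all four arguments equal shows that

$$\{x,x,x\}=\lambda x,\ x\neq0\quad\Longrightarrow\quad\lambda\in\mathbb R. \tag{6}$$

By (5) and complex conjugation, the triple product determines all brackets among the elements spanning $\mathfrak j_{\mathbb C}$. So if two such algebras have the same triple product, a linear map matching their elements $\xi$, $x$, $\bar x$ and $D(x,y)$ is a homomorphism.

Whenever a point $q$ is fixed, we write $u,v,w$ for $\mu_q(x),\mu_q(y),\mu_q(z)$. From (4) we obtain

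$$D(x,y)|_q=\varphi_q(x)\,\bar v-\overline{\varphi_q(y)}\,u. \tag{7}$$

If $x\in V_q$, then $[Y,x]=(\nabla x)Y$ at $q$ for every $Y$. Using this twice gives

$$\varphi_q(\{x,y,x\})=-\langle u,u\rangle\,\overline{\varphi_q(y)}\qquad(x\in V_q,\ y\in V). \tag{8}$$

Two families of algebras will serve as models.

*Orthogonal algebras.* Let $E$ be a real vector space with a symmetric bilinear form, possibly degenerate, and let $F$ be the orthogonal sum of $E$ and a Euclidean plane $N$. On embedding $F$ in a non-degenerate space, $\Lambda^2F$ becomes a Lie algebra of linear Killing vectors, whose bracket depends only on $F$. We denote it by $\mathfrak o(F)$ and take $\xi=J$. Then $V=e\wedge E_{\mathbb C}$, and for $x=e\wedge u$, $y=e\wedge v$, $z=e\wedge w$ one finds

$$D(x,y)=\bar v\wedge u+i\langle u,\bar v\rangle J, \tag{9}$$

$$\{x,y,z\}=e\wedge\big(\langle u,\bar v\rangle w+\langle w,\bar v\rangle u-\langle u,w\rangle\bar v\big). \tag{10}$$

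The linear part of the bracket of two fields with a common zero is the bracket of their linear parts. Hence on any $\mathcal M$, for $x,y,z\in V_q$, the right sides of (9) and (10) are the values of $\nabla D(x,y)$ and $\nabla\{x,y,z\}$ at $q$.

*Unitary algebras.* Let $V$ carry a Hermitian form $H$, linear in its first argument, with radical $R$. Let $W$ be the orthogonal sum of $V$ and a line spanned by $w_0$, where $H(w_0,w_0)=1$. Give $W\otimes\bar W$ the associative product $(x\otimes\bar y)(z\otimes\bar t)=H(z,y)\,x\otimes\bar t$, and let $\mathfrak u(W)$ be the Lie algebra of its anti-Hermitian elements. Take $\xi=iw_0\otimes\bar w_0$ and identify $x\in V$ with $x\otimes\bar w_0$. Then $D(x,y)=x\otimes\bar y+iH(x,y)\xi$ and

$$\{x,y,z\}=H(x,y)z+H(z,y)x. \tag{11}$$

Suppose that the triple product of $\mathfrak j$ has the form (11) for some sesquilinear $H$. By (6), $H$ is Hermitian. In $\mathfrak u(W)$ there are no relations among $\xi$ and the $D(x,y)$ beyond sesquilinearity, so $\mathfrak u(W)$ maps onto $\mathfrak j$. The kernel $\mathfrak c$ is an ideal meeting $V$ and $\bar V$ trivially, and is therefore central.

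For $\omega\in V\otimes\bar V$, the element $\omega+c\,w_0\otimes\bar w_0$ acts on $V$ as $\omega-c$, and $\omega$ annihilates $R$. It follows that the centre of $\mathfrak u(W)$ is

- the line of imaginary multiples of the identity, if $R=0$;
- the anti-Hermitian part of $R\otimes\bar R$, if $R\neq0$.

When $d\le1$ the product always has the form (11).

## 3. The ideal generated by the axial vector

Suppose now that $d\ge2$. Two cases arise. We say that the *regular case* holds if $\mu_q$ is injective on $V_q$ for every $q\in A'$. Otherwise we are in the *flat case*. An algebra of Killing vectors is always regular.

### The flat case

Here some non-zero $x\in V$ vanishes together with $\nabla x$ at a point $q\in A'$, so $\gamma_x$ is a non-zero multiple of $e$. Take $y\notin V_q$. By (2), a multiple of $[\bar y,x]$ vanishes at $q$ and has derivative $1+iJ$. Its real part $Z$ is a conformal Killing vector with $Z=0$ and $\nabla Z=1$ at $q$.

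A standard contraction argument now applies. On a small coordinate ball about $q$, the flow $f_\tau$ of $-Z$ satisfies
$$|df_\tau|\le e^{-3\tau/4},\qquad |(df_\tau)^{-1}|\le e^{5\tau/4}\qquad(\tau\ge0).$$
It preserves the Weyl tensor of type $(1,3)$ or, for $n=3$, the Cotton tensor of type $(0,3)$. Letting $\tau\to\infty$ shows that this tensor vanishes on the ball. So the metric is conformally flat near $q$. If its signature is $(k,l)$, Liouville's theorem identifies the local conformal algebra with $\Lambda^2\mathbb R^{k+1,l+1}$.

In flat coordinates $\xi=J+K_s$, where $K_s$ is the special conformal generator with parameter $s$. Conjugation by a special conformal transformation removes the $N$ component of $s$. Then $K_s$ commutes with $J$. Both $\operatorname{ad}J$ and, by (3) for the full local algebra, $\operatorname{ad}\xi$ are semisimple, while $\operatorname{ad}K_s$ is nilpotent. Hence $s=0$.

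Thus $V=e\wedge V'$, where $V'\subset(\mathbb R^{k-1,l+1})_{\mathbb C}$ is closed under the product (10).

- If $\langle u,u\rangle\ne0$ for some $u\in V'$, putting $w=u$ in (10) shows that $V'=\bar V'$. Then $V'=E_{\mathbb C}$ for a real subspace $E$, and $\mathfrak j=\mathfrak o(E\oplus N)$.
- Otherwise $V'$ is totally isotropic, and (10) reduces to (11) with $H(x,y)=\langle u,\bar v\rangle$.

### The regular case

Curvature now prevents a direct comparison with flat space. Instead we let $q$ move along the axis.

**Lemma 2.** *In the regular case, a homogeneous polynomial on $V^*$ that vanishes at $\varphi_q$ for all $q$ in a non-empty open set $U\subset A'$ is zero.*

*Proof.* Let $P\neq0$ be such a polynomial of least degree, necessarily positive. Its differential at $\varphi_q$ is an element $x_q$ of $V^{**}=V$, and Euler's identity gives $x_q\in V_q$. For a fixed $x\in V_q$, (4) shows that the derivative at $q$ of the function $\varphi(x)$ along $t\in T$ is $\langle\mu_q(x),t\rangle$. Differentiating $P(\varphi_q)=0$ along $A$ therefore gives $\mu_q(x_q)=0$, so $x_q=0$. All partial derivatives of $P$ thus vanish at $\varphi_q$ for $q\in U$. By minimality they are zero, a contradiction. ∎

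For $\varphi\neq0$, the elements of $\ker\varphi$ are the vectors $\varphi(z)z'-\varphi(z')z$ with $z,z'\in V$. This substitution turns identities on $\ker\varphi$ into polynomial identities in $\varphi$, to which Lemma 2 applies. We shall also use the fact that a quadratic map sending each $x$ into $\mathbb Cx$ has the form $x\mapsto\ell(x)x$ with $\ell$ linear.

Suppose first that $\mu_q(V_q)$ is totally isotropic for all $q\in A'$. By (8) and Lemma 2, $\varphi(\{x,y,x\})=0$ whenever $\varphi(x)=0$, for every $\varphi\in V^*$. Hence $\{x,y,x\}=2H(x,y)x$ with $H$ sesquilinear, which polarises to (11). Comparison with (10) gives $H(x,y)=\langle u,\bar v\rangle$ on $V_q$.

In the remaining situation, the open set $U\subset A'$ on which $\mu_q(V_q)$ is not totally isotropic is non-empty. We show in four steps that $\mathfrak j$ is then orthogonal.

*Step 1: factorisation.* We claim that

$$\{x,y,x\}=2H(x,y)x-Q(x)\,\sigma y, \tag{12}$$

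where $H$ is sesquilinear, $Q$ is a quadratic form and $\sigma:V\to V$ is antilinear. It suffices to prove this modulo $\mathbb Cx$.

Let $d=2$. The function $s(x,y)=\det(x,\{x,y,x\})$ is a polynomial of bidegree $(3,1)$ in $(x,\bar y)$, and it is non-zero by (8). The function $\overline{s(y,x)}$ has bidegree $(1,3)$. By (8), both vanish at the points $([x],[\bar x])$ of $\mathbb P^1\times\mathbb P^1$ for which $x$ spans some $V_q$. There are infinitely many such points by Lemma 2.

The two curves therefore share an irreducible component containing infinitely many of these points. Its bidegree is at most $(1,1)$, and a component of bidegree $(1,0)$ or $(0,1)$ contains only one such point. So $s$ has a factor of bidegree $(1,1)$. That is, $s=-Q(x)\det(x,\sigma y)$, as required.

Let $d\ge3$, and let $\mathcal R$ be the bigraded coordinate ring of the quadric $\varphi(x)=0$ in $V\times V^*$. A non-degenerate complex quadric cone in at least five variables has a factorial coordinate ring (Hartshorne 1977, Exercise II.6.5), so $\mathcal R$ is factorial. Put $s_y(x,\varphi)=\varphi(\{x,y,x\})$, an element of bidegree $(2,1)$. By (8) and Lemma 2,

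$$s_y(x,\varphi)\,s_{y'}(x',\varphi)=s_{y'}(x,\varphi)\,s_y(x',\varphi)\qquad(x,x'\in\ker\varphi)$$

for all $\varphi$. Substitute $x'=\varphi(z)z'-\varphi(z')z$, and call the resulting polynomial $s_y(x',\varphi)$ in $\varphi$ alone $f_y$. Since $U$ is non-empty, we can fix $y',z,z'$ so that $f_{y'}\ne0$. Then $s_yf_{y'}=s_{y'}f_y$ in $\mathcal R$ for all $y$.

Write $s_y=s\,t_y$, where $s$ is the greatest common divisor of all the $s_y$. Then $t_{y'}$ divides $t_yf_{y'}$ for every $y$, and so divides $f_{y'}$. Factors of bihomogeneous elements are bihomogeneous. It follows that the $t_y$ all have bidegree $(0,0)$ or all have bidegree $(0,1)$.

In the first event, (8) shows that the $\varphi_q$ with $q\in U$ are all proportional to the single linear form $y\mapsto\overline{t_y}$, contrary to Lemma 2. In the second, $s=Q(x)$ and $t_y=-\varphi(\sigma y)$. Thus $\{x,y,x\}+Q(x)\sigma y$ is annihilated by every $\varphi$ that annihilates $x$. This proves (12).

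*Step 2: a real structure.* Equations (8) and (12) give

$$Q(x)\,\varphi_q(\sigma y)=\langle u,u\rangle\,\overline{\varphi_q(y)}\qquad(x\in V_q).$$

For $q\in U$ we deduce that $\varphi_q\circ\sigma=c_q\overline{\varphi_q}$ with $c_q\ne0$, so $\varphi_q\circ\sigma^2=|c_q|^2\varphi_q$. By Lemma 2, every $\varphi$ is an eigenvector of the transpose of $\sigma^2$. Hence $\sigma^2$ is a positive scalar.

Rescale $\sigma$ and $Q$ so that $\sigma^2=1$, and let $E$ be the fixed space of $\sigma$. Then $V=E_{\mathbb C}$ and $|c_q|=1$. At any given $q\in U$ we choose the phase of $e$ so that $c_q=1$. With this choice

$$\varphi_q\text{ is real on }E,\qquad Q(x)=\langle u,u\rangle\text{ on }V_q. \tag{13}$$

*Step 3: the Jacobi identity.* Write $Q(x,y)$ for the polar form of $Q$, and put $B=H-Q$ on $E\times E$. For $x,y\in E$, polarising (12) gives

$$\{x,x,y\}=H(x,x)y+B(y,x)x,\qquad \{x,x,x\}=\lambda x.$$

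Here $\lambda=2H(x,x)-Q(x)$ is real by (6). Computing $[D(x,x),D(x,y)]$ in both orders by (5), we find

$$D(\{x,x,x\},y)+D(\{x,y,x\},x)=2D(x,\{x,x,y\}).$$

Since $\lambda=\bar\lambda$, this reads

$$\overline{Q(x)}\,D(x,y)+Q(x)D(y,x)=2\big(H(x,y)-\overline{B(y,x)}\big)D(x,x). \tag{14}$$

Take $Q(x)\ne0$ and $y$ independent of $x$, and apply both sides to $x$. The coefficient of $y$ gives $H(x,x)=\overline{Q(x)}$. Then $\lambda=2\overline{Q(x)}-Q(x)$, and as this is real, so is $Q(x)$. The coefficient of $x$ now gives $B(y,x)=-2\overline{B(y,x)}$, so $B(y,x)=0$.

Such pairs $(x,y)$ are dense. Hence $Q$ is real on $E$ and $H=Q$ there, so the triple product is that of $\mathfrak o(E\oplus N)$. Equation (14) becomes

$$Q(x)\big(D(x,y)+D(y,x)\big)=2Q(x,y)D(x,x)\qquad(x,y\in E). \tag{15}$$

*Step 4: the isomorphism.* Fix $q\in U$ and $x\in E\cap V_q$ with $Q(x)\ne0$. The equation $\{x,x,x\}=Q(x)x$, with (10) and (13), gives

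$$2\langle u,\bar u\rangle u-\langle u,u\rangle\bar u=\langle u,u\rangle u.$$

So $\bar u$ is a multiple of $u$, and substituting back gives $\bar u=u$. By (9), $D(x,x)-iQ(x)\xi$ vanishes at $q$ together with its derivative. It commutes with $\xi$ and $V$, so it is zero by Lemma 1.

Now (15) gives $D(x,y)+D(y,x)=2iQ(x,y)\xi$ for this $x$ and all $y\in E$. Using (15) again with $x$ and $y$ exchanged gives $D(y,y)=iQ(y)\xi$ whenever $Q(x,y)\neq0$. By continuity and polarisation,

$$D(x,y)+D(y,x)=2iQ(x,y)\xi\qquad\text{for all }x,y\in E. \tag{16}$$

By (9), these are exactly the relations that hold in $\mathfrak o(E\oplus N)$. That algebra therefore maps onto $\mathfrak j$, with kernel contained in $\Lambda^2E\oplus\mathbb RJ$.

At any $q\in U$, (16) gives $D(x,x)|_q=0$ for $x\in E$. By (7), $\mu_q(x)$ is real when $\varphi_q(x)\ne0$, and hence for all $x\in E$. By (7) again, the image of $y\wedge x$ has the value $\mu_q(\varphi_q(x)y-\varphi_q(y)x)$ at $q$.

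Suppose that $\omega+cJ$ is in the kernel. The contraction of $\omega$ with $\varphi_q$ lies in $V_q$ and is annihilated by $\mu_q$, so it vanishes for all $q\in U$. Lemma 2 gives $\omega=0$, and then $c=0$. The map is an isomorphism.

All cases have now been covered, and we have the following result.

**Theorem 1.** *Let $\xi$ be an axial Killing vector of a metric of any signature and any dimension $n\ge3$. In any Lie algebra of conformal Killing vectors containing $\xi$, equation (3) holds. The ideal generated by $\xi$ is isomorphic to an algebra $\mathfrak o(F)$, or to a quotient $\mathfrak u(W)/\mathfrak c$ by a central subspace, and $\xi$ corresponds to the distinguished element defined in section 2.*

## 4. Axially symmetric spacetimes of dimension $n$

Suppose now that the metric is Lorentzian, so that $T\cong\mathbb R^{n-3,1}$. A form has signature $(a,b,c)$ if it has $a$ positive, $b$ negative and $c$ null directions. A subspace of $\mathbb R^{k,l}$ with this signature satisfies $a+c\le k$ and $b+c\le l$.

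The outcome of the analysis is table 1, in which $\mathfrak h_{2r+1}$ is the Heisenberg algebra of dimension $2r+1$. The six rows after the first are algebras $\mathfrak o(F)$, and the others are quotients of $\mathfrak u(W)$. Each entry denotes the algebra together with its distinguished element $\xi$.

**Table 1.**

| $\mathfrak j$ | signature of $F$ or $W$ | range | $n_0$ | example of dimension $n_0$ |
|---|---|---|---|---|
| $\mathfrak u(1)$ | $(1,0,0)$ | | $3$ | Minkowski |
| $\mathfrak{so}(m)$ | $(m,0,0)$ | $m\ge4$ | $m$ | $\mathbb R\times S^{m-1}$ |
| $\mathfrak{so}(m,1)$ | $(m,1,0)$ | $m\ge3$ | $m$ | de Sitter |
| $\mathfrak{so}(m,2)$ | $(m,2,0)$ | $m\ge2$ | $m+1$ | anti-de Sitter |
| $\mathfrak{so}(m)\ltimes\mathbb R^m$ | $(m,0,1)$ | $m\ge3$ | $m+1$ | Minkowski |
| $\mathfrak{so}(m,1)\ltimes\mathbb R^{m,1}$ | $(m,1,1)$ | $m\ge2$ | $m+1$ | Minkowski |
| $\mathfrak{so}(m)\ltimes\mathfrak h_{2m+1}$ | $(m,0,2)$ | $m\ge3$ | $m+2$ | Minkowski |
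| $\mathfrak u(m+1)$ | $(m+1,0,0)$ | $m\ge1$ | $2m+1$ | $S^{2m+1}$, timelike Hopf fibres |
| $\mathfrak{su}(m+1)$ | $(m+1,0,0)$ | $m\ge1$ | $2m+1$ | $\mathbb R\times\mathbb CP^m$ |
| $\mathfrak u(m,1)$ | $(m,1,0)$ | $m\ge1$ | $2m+1$ | anti-de Sitter |
| $\mathfrak{su}(m,1)$ | $(m,1,0)$ | $m\ge1$ | $2m+1$ | $\mathbb R\times\mathbb CH^m$ |
| $\mathfrak u(m)\ltimes\mathbb C^m$ | $(m,0,1)$ | $m\ge1$ | $2m+1$ | Minkowski |
| $\mathfrak u(m)\ltimes\mathfrak h_{2m+1}$ | $(m,0,1)$ | $m\ge1$ | $2m+1$ | Heisenberg group |
| $\mathfrak u(m)\ltimes\mathfrak h_{4m+1}$ | $(m,0,2)$ | $m\ge1$ | $2m+2$ | Minkowski |

In the last row, $\mathfrak c$ is the three-dimensional subspace of $R\otimes\bar R$ annihilated by a Hermitian form of signature $(1,1)$ on $R$.

If $d\le1$, section 2 shows that $\mathfrak j$ is $\mathfrak u(1)$ or one of the six entries with $m=1$ and $n_0=3$. We may therefore assume that $d\ge2$.

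*Orthogonal ideals.* Let the non-zero form on $E$ have signature $(a,b,c)$, and put $m=a+2$. In the flat case $E\subset\mathbb R^{n-2,2}$, so $b+c\le2$ and $n\ge m+c$.

In the regular case, (13) and step 4 show that $\mu_q$ embeds the hyperplane $E\cap V_q$ isometrically in $T$ for $q\in U$. If $c\ge1$, Lemma 2 allows us to choose $q$ so that this hyperplane does not contain the radical. It then has signature $(a,b,c-1)$, and again $b+c\le2$ and $n\ge m+c$.

If $c=0$, the hyperplane has signature $(a-1,b,0)$, $(a,b-1,0)$ or $(a-1,b-1,1)$. Hence $b\le2$ and $n\ge m$. For $b=2$ only the second signature fits in $T$, so $n\ge m+1$. This gives the six orthogonal rows.

*Unitary ideals.* Let $S\subset(\mathbb R^{k,l})_{\mathbb C}$ be totally isotropic, and let the Hermitian form $\langle u,\bar v\rangle$ on $S$ have signature $(a,b,c)$ and radical $S_0$. The real points of $S+\bar S$ have signature $(2a,2b,c')$, where $c'=\dim(S_0+\bar S_0)\ge c$. Therefore

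$$2a+c'\le k,\qquad 2b+c'\le l. \tag{17}$$

Now let $(a,b,c)$ be the signature of $H$ on $V$. In the notation of the table, $m=a$ if $b=c=0$, and $m=a+1$ otherwise.

In the flat case, (17) applies to $V'$ with $(k,l)=(n-2,2)$. There are three possibilities:

- $b=c=0$ and $n\ge2m+2$;
- $b=1$, $c=0$ and $n\ge2m$;
- $b=0$, $c\in\{1,2\}$ and $n\ge2m+c$.

If $c=0$, then $V'\cap\bar V'=0$, and (9) shows that $\mathfrak c=0$. If $c=2$, the radical of $V'$ is the complexification of a real null plane. By (9), $D(y,y)=0$ when $v$ lies in that plane, but $D$ does not vanish identically on $R\times R$.

In the regular case, (17) applies to $\mu_q(V_q)$ with $(k,l)=(n-3,1)$. So $H$ is positive semidefinite on $V_q$, with nullity at most one. A non-zero null element $y\in V_q$ can be scaled so that $v$ is a real null vector. By (9), $D(y,y)$ then vanishes at $q$ together with its derivative.

Suppose that $c\ge1$, and choose $q$ with $R\not\subset V_q$. Then $V_q$ has signature $(a,b,c-1)$, so $b=0$, $c\le2$ and $n\ge2m+c$. If $c=2$, let $y$ span $R\cap V_q$. By (11), $D(y,y)$ commutes with $V$, so it vanishes by Lemma 1. By Lemma 2, infinitely many lines $\mathbb Cy$ arise as $q$ varies. On the other hand, (7) gives $D(x,y)\ne0$ for $x\in R\setminus V_q$.

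Thus for $c=2$, in both the flat and the regular case, $\mathfrak c$ contains $iy\otimes\bar y$ for infinitely many lines in $R$ but is not the whole centre. Three distinct lines give linearly independent tensors, so $\mathfrak c$ is a hyperplane in the four-dimensional centre. The Hermitian form annihilating it has several null lines, and so has signature $(1,1)$. This is the last row. For $c=1$ the centre is one-dimensional, and the two choices of $\mathfrak c$ give the two preceding rows.

It remains to consider the regular case with $c=0$. Here $d=m$, and $b\le1$ because $V_q$ is semidefinite. So $\mathfrak j$ is $\mathfrak u(m+1)$, $\mathfrak{su}(m+1)$, $\mathfrak u(m,1)$ or $\mathfrak{su}(m,1)$. If $V_q$ is definite, (17) gives $n\ge2m+1$.

Otherwise $b=1$, $V_q$ has signature $(m-2,0,1)$, and $n\ge2m$. We show that $\mathfrak j$ is then $\mathfrak u(m,1)$ and does not consist of Killing vectors. Let $y\in V_q$ be null with $v$ real, and choose a null $x\in V$ with $H(x,y)=1$. Since $V_q=y^\perp$, we have $\varphi_q(x)\ne0$.

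The field $D(y,y)$ is non-zero, because $\{y,y,x\}=y$. As it vanishes at $q$ together with its derivative, it is not a Killing vector.

Next let $z_1,\dots,z_{m-2}\in V_q$ be an orthonormal basis of the complement of $x$ and $y$. By (11), the element

$$D(x,y)+D(y,x)+\sum_jD(z_j,z_j)$$

acts on $V$ as multiplication by $m+1$. In $\mathfrak{su}(m,1)$ it would equal $(m+1)i\xi$ and so vanish at $q$. By (7), $\varphi_q(x)$ would then be real. But evaluating $x=\{x,x,y\}=[D(x,x),y]$ at $q$ gives

$$\varphi_q(x)=\big\langle v,\ \varphi_q(x)\bar u-\overline{\varphi_q(x)}\,u\big\rangle\in i\mathbb R.$$

This contradicts $\varphi_q(x)\ne0$, and excludes $\mathfrak{su}(m,1)$.

*Examples.* In the spacetimes of the last column, $\xi$ rotates two spatial coordinates, or one complex coordinate, of the standard model. The factor $\mathbb R$ is timelike. Three of the examples need a word of explanation.

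- The Heisenberg group is $\mathbb C^m\times\mathbb R$ with the metric $|dz|^2-(dt+\operatorname{Im}\bar z\cdot dz)^2$.
- In Minkowski space of dimension $m+2$, the algebra $\mathfrak h_{2m+1}$ is spanned by a null translation, the $m$ transverse translations and the $m$ null rotations that fix the null vector.
- The last row is the subalgebra $\mathfrak u(m)\ltimes\mathfrak h_{4m+1}$ of $\mathfrak{so}(2m)\ltimes\mathfrak h_{4m+1}$.

Products with Euclidean spaces give every $n\ge n_0$. Finally, $\mathfrak{so}(k,2)$ acts conformally on the Einstein universe $S^1\times S^{k-1}$, and contains $\mathfrak u(m,1)$ when $k=2m$. We have therefore proved the following.

**Theorem 2.** *A pair $(\mathfrak j,\xi)$ is the ideal generated by an axial vector in a Lie algebra of Killing vectors of some $n$-dimensional spacetime if and only if it appears in table 1 and $n\ge n_0$. For conformal Killing vectors the same holds with exactly two additions: $\mathfrak{so}(m,2)$ also occurs for $n=m\ge3$, and $\mathfrak u(m,1)$ also occurs for $n=2m\ge4$.*

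## 5. A converse

Suppose that $\mathfrak g$ is an abstract finite-dimensional real Lie algebra, that $\xi\in\mathfrak g$ satisfies (3), and that the ideal $\mathfrak j$ generated by $\xi$ appears in table 1. We construct a spacetime on which all of $\mathfrak g$ acts.

The first step is to find a spacetime $\mathcal M_0$ with the following two properties:

1. $\mathfrak j$ acts faithfully by complete Killing vectors, with $\xi$ cyclic and axial;
2. every derivation $\delta$ of $\mathfrak j$ with $\delta\xi=0$ is given by the bracket with a vector field on $\mathcal M_0$.

For $\mathfrak{su}(m+1)$ and $\mathfrak{su}(m,1)$ all derivations are inner, and the examples in the table will do.

For the other rows take the anti-de Sitter quadric in $\mathbb R^{k,2}=N\oplus N^\perp$, with $k$ large. Realise $\mathfrak j$ as the algebra generated by $J$ and the real and imaginary parts of $e\wedge V'$, where $V'\subset(N^\perp)_{\mathbb C}$. In the orthogonal rows take $V'=E_{\mathbb C}$, which is possible since $b+c\le2$.

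In the unitary rows take $V'$ totally isotropic. Let it be spanned by one isotropic vector from each of $a$ mutually orthogonal positive planes, together with the following vectors orthogonal to those planes. Here $\ell_1,\ell_2$ span a real null plane.

- For $\mathfrak u(1)$ and $\mathfrak u(m+1)$: none.
- For $\mathfrak u(m,1)$: an isotropic vector in a complexified negative plane.
- For $\mathfrak u(m)\ltimes\mathbb C^m$: $\ell_1$.
- For $\mathfrak u(m)\ltimes\mathfrak h_{2m+1}$: $\ell_1+i\ell_2$.
- For $\mathfrak u(m)\ltimes\mathfrak h_{4m+1}$: $\ell_1$ and $\ell_2$.

Equation (9) shows that these choices give the stated algebras, so property 1 holds.

A derivation with $\delta\xi=0$ preserves $V\cong V'$ and is determined by its action there. For real $u\in V'$ we have $D(u,u)=i\langle u,u\rangle\xi$. Applying $\delta$ and using (9) gives

$$u\wedge(\delta u-\overline{\delta u})=0,\qquad \langle\delta u+\overline{\delta u},u\rangle=0.$$

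Hence $\operatorname{Im}\delta u=\theta u$ on the real points of $V'$, for a constant $\theta$. Adding $\theta\operatorname{ad}\xi$ to $\delta$ makes $\theta$ zero. Then $\delta$ and its conjugate agree on $V'\cap\bar V'$, and define a real endomorphism of $V'+\bar V'$.

This endomorphism is skew. In the orthogonal rows that is the second equation above. In the unitary rows, applying $\delta$ to $\{x,y,x\}=2H(x,y)x$ gives $H(\delta x,y)+H(x,\delta y)=0$, which suffices because $V'$ is totally isotropic.

A skew endomorphism of a subspace extends to a skew endomorphism of $N^\perp$: one extends the associated two-form. With the appropriate sign, the resulting linear Killing vector induces $\delta$. This proves property 2.

Now let $G$ be the simply connected group with Lie algebra $\mathfrak g$, and let $K$ be the connected normal subgroup with Lie algebra $\mathfrak j$. Such a subgroup is closed and simply connected, so it acts on $\mathcal M_0$ on the right. Put

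$$\mathcal M=(\mathcal M_0\times G)/K,\qquad (pk,g)\sim(p,kg).$$

The group $G$ acts on the right. The manifold $\mathcal M$ fibres over $K\backslash G$, and $\mathcal M_0$ is the fibre over the identity coset. The action of $\mathfrak g$ is faithful, because an element acting trivially on the base lies in $\mathfrak j$.

By (3), $\mathfrak j$ has a complement in $\mathfrak g$ with a basis $Z_\alpha$ commuting with $\xi$. By property 2 there are vector fields $\tilde Z_\alpha$ on $\mathcal M_0$ having the same brackets with $\mathfrak j$ as the $Z_\alpha$. Along $\mathcal M_0$, the fields $Z_\alpha-\tilde Z_\alpha$ are $K$-invariant and span a complement to the fibre.

Declare these fields to be orthonormal, spacelike and orthogonal to $\mathcal M_0$. This defines a $K$-invariant Lorentzian metric on $T\mathcal M|_{\mathcal M_0}$, which extends uniquely to a $G$-invariant metric on $\mathcal M$.

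At a point of the axis of $\mathcal M_0$, the flow of $\xi$ fixes the vectors $Z_\alpha-\tilde Z_\alpha$. So $\xi$ is axial on $\mathcal M$. By (3), $\exp2\pi\xi$ is central in $G$. It lies in $K$ and acts trivially on $\mathcal M_0$, so it acts trivially on $\mathcal M$. Hence $\xi$ is also cyclic. Combining this construction with Theorems 1 and 2 gives our final result.

**Theorem 3.** *For a non-zero element $\xi$ of a finite-dimensional real Lie algebra $\mathfrak g$, the following are equivalent.*

*(i) $\mathfrak g$ is isomorphic to an algebra of conformal Killing vectors of some spacetime, with $\xi$ an axial Killing vector.*

*(ii) $\mathfrak g$ is isomorphic to an algebra of complete Killing vectors of some spacetime, with $\xi$ cyclic and axial.*

*(iii) $(\operatorname{ad}\xi)^3=-\operatorname{ad}\xi$, and the ideal generated by $\xi$, with $\xi$ as its distinguished element, appears in table 1.*

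## 6. Summary

The Lie algebras of Killing or conformal Killing vectors compatible with an axis have been characterised in all dimensions, together with the position of the axial vector in them. In a four-dimensional spacetime there are sixteen possible ideals for Killing vectors. Conformal Killing vectors add $\mathfrak{so}(4,2)$ and $\mathfrak u(2,1)$.

Two consequences hold in spacetimes of every dimension. If $\mathfrak g$ is solvable, then $\mathfrak j$ is $\mathfrak u(1)$, $\mathfrak u(1)\ltimes\mathbb C$, $\mathfrak u(1)\ltimes\mathfrak h_3$ or $\mathfrak u(1)\ltimes\mathfrak h_5$, so the centraliser of $\xi$ has codimension at most four. If $\mathfrak g$ is simple, it is isomorphic to some $\mathfrak{so}(m)$, $\mathfrak{so}(m,1)$, $\mathfrak{so}(m,2)$, $\mathfrak{su}(m)$ or $\mathfrak{su}(m,1)$. In particular no exceptional simple algebra can contain an axial vector.

The relation to the results of Barnes is as follows. If $\dim\mathfrak g\le4$ then $d\le1$, and (3) is the only condition. An axis thus forces the integer in his commutation relations to equal one, but excludes none of his Bianchi types.

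Further restrictions begin in dimension five. On the flat spacetime $\mathbb R\times S^1\times\mathbb C^2$, take the translations of $\mathbb C^2$ together with the vector $\xi$ that rotates $S^1$ and both complex coordinates at unit rate. Here $\xi$ is cyclic and satisfies (3). The pair does not appear in table 1, so it cannot be realised with an axis in any spacetime.

Theorems 1 and 2 need only a neighbourhood of a point of the axis, so they apply to local symmetries as well as global ones. Unlike Barnes's argument they use the metric, and they say nothing about affine or projective collineations, or about fixed sets of higher codimension. Also, $\mathfrak g$ is not required to be the full symmetry algebra, and the dimension $n_0$ is sharp for the ideal $\mathfrak j$. The least dimension needed for a given larger algebra $\mathfrak g$ has not been determined.
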